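\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.4cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{prob}{Problem}
\DeclareMathOperator{\Orb}{Orb}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\tr}{tr}
\newcommand{\A}{\mathscr{A}}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\K}{\mathbb{K}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\wt}{\widetilde}
\newcommand{\oo}{\overline}
\newcommand{\con}{\mathrm{con}}
\newcommand{\inn}{\mathrm{in}}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bv}{\mathbf{v}}

\title{Freeness of automata groups vs growth of boundary orbits:\\ the optimal exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
D'Angeli and Rodaro showed that the states of a bireversible transducer form a free basis of its group exactly when the enriched dual has no finite orbit at an essentially non-trivial boundary point. We determine how fast these orbits must grow. For an arbitrary invertible transducer, let $\chi(n)$ be the least size of the dual orbit of a reduced word of length $n$. If the states satisfy a relation, then $\chi$ is bounded. We prove that otherwise $\chi(n)\ge c(\log n)^{\log_2 3}$, where $c>0$ depends only on the number of states. The exponent is optimal: for every $\varepsilon>0$ we construct a bireversible transducer whose states form a free basis and for which $\chi(n)=O((\log n)^{\log_2 3+\varepsilon})$.
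\end{abstract}

\section{Introduction}

The first free groups generated by all the states of a finite transducer were obtained by Glasner and Mozes \cite{GM} and by Vorobets and Vorobets \cite{VV}. Both constructions depend on the interplay between a transducer and its dual. D'Angeli and Rodaro \cite{DR} turned this interplay into a criterion. The states of an invertible transducer satisfy a non-trivial relation if and only if the enriched dual has a finite orbit at a periodic point whose period is not freely trivial \cite[Theorem 3]{DR}. For bireversible transducers this is also equivalent to having a finite orbit at some essentially non-trivial point, and to the boundedness of the least size $\chi(n)$ of the orbit of a reduced word of length $n$ \cite[Theorem 6]{DR}.

It is natural to ask how large $\chi$ must be in the free case. The last theorem bounds the intervals on which $\chi$ can be constant, which gives a lower bound of the order of the iterated logarithm. Counting transducers of a given size gives the order $\log n/\log\log n$. Among later works, D'Angeli, Francoeur, Rodaro and W\"achter proved a general duality for infinite orbits and studied the finite ones \cite{DFRW1,DFRW2}. Their duality does not need bireversibility, so the qualitative part of Theorem \ref{thm:gap} below should be regarded as known. The length of a suffix needed to enlarge an orbit is estimated in \cite{DRW}. Elements of infinite order in bireversible groups are studied quantitatively by Klimann \cite{Kl} and Francoeur \cite{Fr}. As far as we know, the slowest possible growth of $\chi$ has not been determined.

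In Section \ref{sec:gap} we show that the states of an invertible transducer form a free basis if and only if
\[
\chi(n)\ge c\,(\log n)^{\log_2 3}\qquad(n\ge1),
\]
where $c>0$ depends only on the number of states (Theorem \ref{thm:gap}). The proof counts the subtrees of the Cayley tree that are fixed by subgroups of a given index. Roughly, tripling the index can square the size of such a subtree, while doubling it cannot.

In Section \ref{sec:ex} we prove that $\log_2 3$ cannot be replaced by any larger number, even for bireversible transducers and with a constant depending on the transducer (Theorem \ref{thm:sharp}). In particular, freeness does not force any polynomial lower bound. The construction adapts several known ideas: the repeated squaring of counters of Lipton \cite{Li}, the commutator programs of Barrington \cite{Ba} and of Ben-Or and Cleve \cite{BC}, and self-simulation as in the tile sets of Durand, Romashchenko and Shen \cite{DRS}. The proof of freeness uses normal subgroups of local actions in the manner of Burger and Mozes \cite{BM}. We do not know whether the exponent $\log_2 3$ is attained by a single transducer.

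\section{Preliminaries}

A \emph{transducer} $\A$ with finite state set $Q$ and finite alphabet $A$ is a set of edges $q\xrightarrow{a|b}p$, one for each pair $(q,a)$. It is \emph{invertible} if there is also exactly one edge for each $(q,b)$, and \emph{bireversible} if moreover there is exactly one for each $(p,a)$ and for each $(p,b)$. An invertible transducer defines a right action of the free group $F_Q$ on $A^*$. We call $\A$ \emph{free} if this action is faithful, that is, if $Q$ is a free basis of the group generated by $\A$. This is the meaning of freeness in the criteria of \cite{DR}. A single state generates a finite group, so a free transducer has $|Q|\ge2$.

Put $\wt Q=Q\cup Q^{-1}$, and write $\oo w$ for the reduced form of $w\in\wt Q^*$. The \emph{enriched dual} of $\A$ has vertex set $A$ and the edges
\[
a\xrightarrow{q|p}b,\qquad b\xrightarrow{q^{-1}|p^{-1}}a
\]
for each edge $q\xrightarrow{a|b}p$ of $\A$. Reading $w$ from $a$, it outputs a word $\delta_a(w)$ and ends at a vertex $a^w$. Thus
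\begin{equation}\label{eq:cocycle}
\delta_a(uw)=\delta_a(u)\,\delta_{a^u}(w).
\end{equation}
The maps $\delta_a$ descend to $F_Q$ and extend to the boundary $\wt Q^\omega$. Let $\Orb(w)$ be the orbit of $w$ under the monoid they generate. For a finite word $w$, this is the state set of a transducer in which $w$ acts on $A^*$ as it does in $\A$. We put
\[
\chi(n)=\min\{|\Orb(w)|: w\in\wt Q^n,\ \oo w=w\}.
\]
The orbit of a word maps onto the orbit of each prefix, so $\chi$ is non-decreasing. A point of $\wt Q^\omega$ is \emph{essentially non-trivial} if the reduced lengths of its prefixes are unbounded \cite[Proposition 4]{DR}.

\subsection{The enriched dual as a group acting on a tree}\label{sec:tree}

Suppose that $\A$ is bireversible. Then each $\delta_a$ is an automorphism of the oriented Cayley tree $T$ of $F_Q$ fixing the vertex $1$. Let $D$ be the group they generate. Its orbit on a reduced word $w$ is $\Orb(w)$. Let $F_Q$ act on $T$ by left translations. By \eqref{eq:cocycle}, $\Lambda=F_QD$ is a group, and the stabilizer of $1$ in $\Lambda$ is $D$.

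Write $\Lambda_X$ for the pointwise stabilizer of $X\subseteq T$. For $q\in Q$, both $\Orb(q)$ and $\Orb(q^{-1})$ have the size of the component of $\A$ containing $q$. Hence an edge stabilizer has the same finite index in the stabilizers of its two ends. Consequently, for a non-empty finite subtree $X$, the \emph{index}
\[
i(X)=[\Lambda_v:\Lambda_X]
\]
does not depend on the vertex $v\in X$. The segment from $1$ to $w$ has index $|\Orb(w)|$.

\section{Freeness and the growth of orbits}\label{sec:gap}

\subsection{The bireversible case}

In this subsection $\A$ is bireversible and free. The \emph{closure} of a non-empty finite subtree $Y$ is the subtree $X$ of all points fixed by $\Lambda_Y$, so that $\Lambda_X=\Lambda_Y$. Such closures are called \emph{flats}. We write $|X|$ for the number of vertices.

\begin{lemma}\label{lem:flat}
Flats are finite, and the flats of index $1$ are the vertices.
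\end{lemma}
\begin{proof}
We may assume $1\in Y$. Every vertex $g$ of the closure has $|\Orb(g)|\le i(Y)$, so it acts on $A^*$ as a state of a transducer with at most $i(Y)$ states. By freeness there are finitely many such $g$. If $D$ fixed some $q\in\wt Q$, then by \eqref{eq:cocycle} it would fix all powers of $q$, which we have just excluded.
\end{proof}

\begin{proposition}\label{prop:flat}
Let $\beta=\log_3 2$. There is a number $C$, depending only on $|Q|$, such that $|X|^2\le\exp(C\,i(X)^\beta)$ for every flat $X$.
\end{proposition}
\begin{proof}
The group $F_Q$ acts freely on the set of flats. For real $m>0$, let $N(m)$ be the sum of $|X|^2$ over representatives of the orbits of flats of index at most $m$. Put $d=2|Q|$.

A \emph{facet} of $X$ is a flat maximal among those properly contained in $X$. If $i(X)>1$, the facets cover the vertices of $X$. If $Y$ is a facet of $X$, then $i(X)/i(Y)=[\Lambda_Y:\Lambda_X]$ is an integer greater than $1$, and $X$ is the closure of the union of $Y$ and one adjacent edge. So a flat $Y$ is a facet of at most $d|Y|$ flats.

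Call a facet $Y$ \emph{binary} if $i(X)=2i(Y)$. Then $\Lambda_Y$ normalizes $\Lambda_X$, so it preserves $X$. As it preserves the orientation, it fixes each of the one or two central vertices of $X$. Fix such a vertex $v$. The group $\Lambda_Y$ determines $Y$ and is the union of $\Lambda_X$ and one other coset in $\Lambda_v$. Hence $X$ has at most $i(X)$ binary facets.

Let $1<i(X)\le m$. If the binary facets cover at least half of the vertices, one of them, $Y$, satisfies $|X|\le2m|Y|$. Such flats contribute to $N(m)$ at most
\[
\sum_{i(Y)\le m/2}d|Y|\,(2m|Y|)^2\le4dm^2N(m/2)^{3/2},
\]
the sum being over orbits. For each remaining flat, $|X|$ is at most twice the sum of the sizes of its non-binary facets, and these have index at most $m/3$. So the sum of $|X|$ over the remaining orbits is at most $2dN(m/3)$. Altogether, for $m\ge1$,
\begin{equation}\label{eq:rec}
N(m)\le1+4dm^2N(m/2)^{3/2}+4d^2N(m/3)^2 .
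\end{equation}

We have $\frac32\,2^{-\beta}<0.97$. Choose $C$ such that $144d^3m^2\le\exp(0.03\,Cm^\beta)$ for all $m\ge1$. We claim that $N(m)\le\exp(Cm^\beta)/(12d^2)$. This holds for $m<1$, where $N(m)=0$. If it holds for $m/2$ and $m/3$, then each term on the right of \eqref{eq:rec} is at most $\exp(Cm^\beta)/(36d^2)$. For the last term this uses $2\cdot3^{-\beta}=1$. The claim follows by induction.
\end{proof}

\subsection{The general case}

We reduce to the previous case by discarding letters. The folding and the intersection of kernels below are the tools used in \cite{DR25} to show that a free transducer acting transitively on $A$ is bireversible.

\begin{lemma}\label{lem:bir}
If $\A$ is invertible and free, then its restriction to some invariant subalphabet $B\subseteq A$ is bireversible and free.
\end{lemma}
\begin{proof}
The output labels map each component $E$ of the dual to the bouquet of $|Q|$ circles. The induced homomorphism on $\pi_1(E,a)$ is the restriction of $\delta_a$ to the stabilizer of $a$ in $F_Q$. Let $B$ be the union of the components on which this map is a covering. The restriction of $\A$ to $B$ is bireversible.

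On any other component the map is not an immersion, since all vertices have degree $2|Q|$. Folding it to an immersion loses a vertex, or keeps all vertices and loses an edge. In both cases the rank falls below $|E|(|Q|-1)+1$. So the homomorphism has a non-trivial kernel for every $a\notin B$. In a free group, finitely many non-trivial normal subgroups have non-trivial intersection. Applying this in the pointwise stabilizer of $A$, we see that
\[
M=\{g\in F_Q: a^g=a\text{ and }\delta_a(g)=1\text{ for all }a\notin B\}
\]
is a non-trivial normal subgroup of $F_Q$.

Suppose that the kernel $N$ of the action on $B^*$ is non-trivial, and take $1\ne g\in M\cap N$. The maps $\delta_a$, $a\in B$, restrict to length-preserving automorphisms of $N$. The orbit of $g$ under them is finite, so it generates a subgroup $N'$ on which they act through a finite group. The intersection of the images of $M\cap N'$ under this group is non-trivial. Its elements fix $A$, and it is mapped into itself by every $\delta_a$, $a\in A$. Hence it acts trivially on $A^*$, a contradiction.
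\end{proof}

\begin{theorem}\label{thm:gap}
Let $\A$ be an invertible transducer with state set $Q$. There is $c>0$, depending only on $|Q|$, such that the following are equivalent:
\begin{itemize}
\item[i)] $\A$ is free;
\item[ii)] $|\Orb(w)|\ge c\,\bigl(\log(|\oo w|+1)\bigr)^{\log_2 3}$ for all $w\in\wt Q^*$;
\item[iii)] $\chi$ is unbounded;
\item[iv)] every essentially non-trivial point of $\wt Q^\omega$ has an infinite orbit.
\end{itemize}
\end{theorem}
\begin{proof}
$i)\Rightarrow ii)$. Neither restricting the alphabet nor reducing $w$ increases the size of the orbit. By Lemma \ref{lem:bir} we may therefore assume that $\A$ is bireversible and $w$ is reduced. The closure of the segment from $1$ to $w$ has index $|\Orb(w)|$ and at least $|w|+1$ vertices. Apply Proposition \ref{prop:flat}.

$ii)\Rightarrow iii),iv)$. Immediate.

$iii)\Rightarrow i)$ and $iv)\Rightarrow i)$. If $\A$ is not free, take a non-empty cyclically reduced relation $y$. Every $z\in\Orb(y)$ is a relation, so $\delta_a(z^\omega)=\delta_a(z)^\omega$. Thus the reduced infinite word $y^\omega$ has a finite orbit, and both $iii)$ and $iv)$ fail.
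\end{proof}

\section{Free transducers with slowly growing orbits}\label{sec:ex}

Fix an integer $f\ge20$. A \emph{constant} is a number depending only on $f$. We construct bireversible transducers $\A_k$, $k\ge0$, such that $\A_k$ simulates $\A_{k+1}$: each state of $\A_{k+1}$ is represented by a word in the states of $\A_k$, called a round. Each level of simulation multiplies the size of an orbit by about $3^f$, and the logarithm of the available length by $2^f$. Freeness is proved for all $k$ at once, and the example is $\A_0$.

The construction involves a positive integer $\ell$, which is fixed in Subsection \ref{sec:def}. All constants introduced before then are independent of $\ell$.

\subsection{Squaring a tree}

Let $G$ be a finite oriented tree with labelled edges and a distinguished edge $e_*$. An edge $e$ goes from $e^-$ to $e^+$. Let $R\ge5$ be odd, and subdivide each edge $e$ into consecutive pieces $(e,1),\dots,(e,R)$. The vertices of the subdivision are called \emph{tokens}, and the terminal vertex of $(e,r)$ has \emph{residue} $r\bmod R$. We define a tree $G\langle R\rangle$ whose vertices are the pairs $(b,a)$ of a token $b$ and a vertex $a$ of $G$.
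\begin{itemize}
\item For each token $b$, of residue $r$, there is a copy $\{b\}\times G$ of $G$, in which every label $\lambda$ is replaced by $(\lambda,\inn_r)$.
\item For each piece $(e,r)$, going from $b$ to $b'$, there is a \emph{connector} from $(b,g^-)$ to $(b',g^+)$, where $g=e$ if $r$ is odd and $g=e_*$ if $r$ is even. Its label is $(\lambda,\con_r)$, where $\lambda$ is the label of $g$.
\end{itemize}
The distinguished edge of $G\langle R\rangle$ is the connector of $(e_*,1)$. Let $\gamma_e$ be the geodesic from $(e^-,e^-)$ to $(e^+,e^+)$. It crosses the $R$ connectors of $e$, and between consecutive ones it travels between $e$ and $e_*$ in a copy of $G$. Thus
\begin{equation}\label{eq:gamma}
|\gamma_e|\ge5+4\operatorname{dist}(e,e_*).
\end{equation}
Along a geodesic of length $\Delta$ in $G$, the paths $\gamma_e^{\pm1}$ concatenate to a geodesic, and the distances $\operatorname{dist}(e,e_*)$ sum to at least $(\Delta^2-1)/4-\Delta$. Hence $\diam G\langle R\rangle\ge(\diam G)^2$.

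Let $B_0$ be an oriented path with two edges, one of them distinguished. Given $B_k$, let $G_0$ be $B_k$ with each edge labelled by itself, and put
\[
G_j=G_{j-1}\langle13\rangle\quad(1\le j\le f),\qquad G_{f+1}=G_f\langle36\ell+1\rangle,\qquad B_{k+1}=G_f .
\]
We suppress $k$ in the notation $G_j$. We have
\begin{equation}\label{eq:diam}
\diam B_k\ge2^{2^{fk}}.
\end{equation}
A label of $G_j$ has the form $(e,s)$, where $e$ is an edge of $B_k$ and $s=(s_1,\dots,s_j)$ is a tuple of \emph{types} $\inn_r$, $\con_r$. It is \emph{$i$-marked} if $s_i=\con_r$ with $r$ odd. Every label is declared $0$-marked. The label of the distinguished edge has all the marks $0,\dots,j$.

We now introduce coordinates. Let $\K$ be the field with $2^{5f}$ elements, and fix $Z\subseteq\K$ of size $3^{f-2}$. Since $f\ge20$, we have $|Z|\ge(2f+4)\cdot5\cdot2^f$. We identify the residues modulo $13$ with distinct elements of $\K$, and likewise, for each $j\le f$, the tuples $(s_1,\dots,s_j)$. Suppose that we have a finite family $\Theta_k$ of maps from the vertices of $B_k$ to $\K$, called \emph{digits}, such that
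\begin{equation}\tag{S}
\text{any $2f+4$ pairs of distinct vertices are all separated by one digit.}
\end{equation}
For $k=0$ a single injective map will do. Put $\bc_0(v)=(\theta(v))_{\theta\in\Theta_k}$, and regard $\K$ as the set of constant vectors in $\K^{\Theta_k}$. For a vertex $(b,a)$ of $G_j$, where $b$ has residue $r$, put
\[
z_j=\begin{cases}
(\bc_{j-1}(b)+\bc_{j-1}(a),\,0,0,0)&\text{if }r=0,\\
(\bc_{j-1}(g^-)+\bc_{j-1}(a),\,\bc_0(e^-),\bc_0(e^+),s)&\text{if $b$ is inside an edge $g$ labelled $(e,s)$,}
\end{cases}
\]
and, if $j\le f$, put $\bc_j=(\bc_{j-1}(a),r,z_j)$. Set $z_i(b,a)=z_i(a)$ for $1\le i<j$. Finally, $z_0$ is the pair formed by the underlying vertex of $B_k$, obtained by repeatedly passing from $(b,a)$ to $a$, and the tuple of the $j$ residues met on the way. A superscript $\theta$ denotes the $\theta$-component. The vector $\bc_j^\theta$ has $5\cdot2^j-4$ entries in $\K$.

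The following is clear by induction. The label $(e,s)$ of an edge determines the increments of $\bc_j,z_1,\dots,z_j$ along it. If the label is $i$-marked, it also determines the values $z_i^-,z_i^+$ of $z_i$ at the two ends. The $\theta$-components of these quantities depend only on $s$ and $\theta(e^\pm)$, by a rule independent of $k$ and $\theta$.

Consider a word in the labels and their inverses, where inversion exchanges $z_i^-$ and $z_i^+$. Two $i$-marked symbols with no $i$-marked symbol between them \emph{match} at $i$ if the final value of $z_i$ on the first, plus the increments in between, equals the initial value on the second. For $i=0$ the symbols are adjacent and we simply require equality.

\begin{lemma}\label{lem:coord}
The following hold in $G_j$.
\begin{itemize}
\item[i)] A vertex is determined by $z_0,\dots,z_j$. If $j\le f$ and $v\ne v'$, there is a pair of distinct vertices of $B_k$ such that $\bc_j^\theta(v)\ne\bc_j^\theta(v')$ for every digit $\theta$ separating it.
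\item[ii)] If a label satisfies $z_i^-=z_i(v)$ for all its marks $i$, then exactly one edge with this label starts at $v$. The same holds for $z_i^+$ and edges ending at $v$.
\item[iii)] A word in which consecutive $i$-marked symbols match, for all $i\le j$, labels a path.
\end{itemize}
\end{lemma}
\begin{proof}
We use induction on $j$, the case $j=0$ being clear.

$i)$ The vertex $(b,a)$ is determined by $a$, by $r$, and by $b$ if $r=0$, or by $g^-$ and the label of $g$ otherwise. An edge of $B_k$ is determined by its ends. Both claims follow by considering the first of these items in which two vertices differ.

$ii)$ Let $v=(b,a)$ and let the label be $(\lambda,t)$. By induction a unique edge $g$ labelled $\lambda$ starts at $a$, and the condition on $z_0$ gives $b$ the right residue. This suffices if $t=\inn_r$. If $t=\con_r$ with $r$ even, then $\lambda$ is the label of $e_*$. It has all marks, so $g=e_*$ by $i)$. If $r$ is odd, the condition on $z_j$ says that $b$ is the initial vertex of the piece $(g,r)$. Edges ending at $v$ are treated in the same way.

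$iii)$ Forgetting $s_j$, we get a path in $G_{j-1}$. If some symbol has $s_j=\con_r$ with $r$ odd and lies over the edge $g$ of this path, lift it to the connector of $(g,r)$. Otherwise lift one vertex, using any token of the right residue. By $ii)$ and the matching conditions, the lift extends in both directions.
\end{proof}

We put $\Theta_{k+1}=\Theta_k\times Z$. The digit $(\theta,\zeta)$ sends a vertex $v$ of $G_f$ to the value at $\zeta$ of the polynomial with coefficient vector $\bc_f^\theta(v)+\bc_f^\theta(e_*^+)$. Given $2f+4$ pairs of distinct vertices, Lemma \ref{lem:coord} and (S) provide a $\theta$ for which all the difference polynomials are non-zero. Together they have fewer than $|Z|$ roots. So (S) holds at level $k+1$.

\subsection{States and rounds}

Order the possible types $s_{f+1}$ as $\con_1,\inn_1,\con_2,\dots$. For $1\le t\le9\ell$, \emph{step} $t$ consists of the five types from $\con_{4t-2}$ to $\con_{4t}$. The first of these lies on \emph{track} 1 and the last on \emph{track} 2. For $1\le\kappa\le9$, \emph{segment} $\kappa$ runs from the beginning of step $(\kappa-1)\ell+1$ to the end of step $\kappa\ell$. The \emph{window} of track 1 consists of segments 3--7, and that of track 2 of segments 2--8. Segments 4, 5 and 6 are the \emph{cores}.

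Let $S$ be the set of all tuples of types $(s_1,\dots,s_{f+1})$, and fix $d_0\in S$. The terms just introduced apply to $s\in S$ through $s_{f+1}$. A tuple on track $i$ receives the additional mark $f+1+i$. Let $J(s)\subseteq\{0,\dots,f+3\}$ be the set of marks of $s$. Put
\[
\Sigma=\{0,1,\top\}\cup\bigl(\{4,5,6\}\times\{0,\dots,f+3\}^2\bigr).
\]
A \emph{head} of shape $J$, where $0\in J\subseteq\{0,\dots,f+3\}$, is a tuple $x=(x_j)_{j\in J}$ with $x_0\in\Sigma$ and $x_j\in\{0,1,2\}$ for $j\ge1$. It is \emph{full} if $J=\{0,\dots,f+3\}$. Let $H$ be the set of heads.

The state set $Q_k$ consists of all tuples
\[
y=(e,s,x,d,p),
\]
where $e$ is an edge of $B_k$, $s,d\in S$, $x$ is a head of shape $J(s)$, and $p\in H\cup\{*\}$. The marks of $y$ are those of $s$, and $(d,p)$ is its \emph{cargo}. We call $y$ \emph{regular} if $(e,s)$ is a label of $G_{f+1}$ and
\begin{itemize}
\item off the tracks, the cargo is $(d_0,*)$;
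\item on a track and outside its window, $p=*$;
\item on track 1 and inside its window, $p$ is a head of shape $J(d)$.
\end{itemize}
Whether $(e,s)$ is a label depends only on $s$ and on whether $e=e_*$.

Let $\xi$ be a full head and $q=(e,s,x,d,p)\in Q_{k+1}$, so that $e$ is an edge of $G_f$. The \emph{round} $\phi_\xi(q)\in\wt Q_k^*$ is the word of regular symbols that follows the path $\gamma_e$ in $G_{f+1}$, whose heads are restrictions of $\xi$, and whose cargo is $(s,x)$ on track 1 and $(d,p)$ on track 2. Outside the respective window, the second entry of the cargo is replaced by $*$. By Lemma \ref{lem:coord}, a round is reduced, and its part in any one core determines $q$ and $\xi$. We extend $\phi_\xi$ to $\wt Q_{k+1}^*$ by concatenation and inversion.

A regular state inherits from its label the values $z_j^\pm$ and the increments for $j\le f+1$. If it lies on track $i$, we define $z^\pm_j$ for $j=f+1+i$ to be its cargo, with these exceptions:
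\begin{itemize}
\item $z_j^-=(d,*)$ in the first step of the window, and $z_j^+=(d,*)$ in the last;
\item $z_j^-=0$ in step $1$, and $z_j^+=0$ in step $9\ell$.
\end{itemize}
For these two marks, matching means equality of the final and the initial value. For an irregular state we put $z_0^\pm=(e,s,d,p,\pm)$, and all other values and increments are $0$.

In a word over $\wt Q_k$, two adjacent symbols are \emph{linked} at $0$ if they match at $0$ and have the same $x_0$. The maximal linked factors are the \emph{runs}, or \emph{$0$-blocks}. For $j\ge1$ we speak of matching only inside a run. Two consecutive $j$-marked symbols of a run are \emph{linked} at $j$ if they match at $j$ and have the same $x_j$. The maximal linked chains are the \emph{$j$-blocks}, and the common $x_j$ is the \emph{value} of the block. A word is \emph{pure} if it has at most one $j$-block for each $j$.

If the edges underlying $w\in\wt Q_{k+1}^*$ form a path, then $\phi_\xi(w)$ is pure. In a pure word an irregular symbol can only be adjacent to its own inverse. So a reduced pure word is a single irregular symbol, or it consists of regular symbols and follows a path in $G_{f+1}$ by Lemma \ref{lem:coord}.

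An \emph{$i$-connector} is a symbol with $s_i=\con_r$ for some $r$. A \emph{turn} is a pair of consecutive $(f+1)$-connectors with opposite exponents.

\begin{lemma}\label{lem:pure}
Let $u$ be a reduced pure word of regular symbols.
\begin{itemize}
\item[i)] The two symbols of a turn are adjacent in $u$, and between two turns $u$ crosses all the cores.
\item[ii)] Suppose that the core $\kappa$ contains a symbol of $u$, but neither the first nor the last one. Then there are a full head $\xi$ and a reduced word $u'\in\wt Q_{k+1}^*$, with $0<|u'|<|u|$, such that $u$ and $\phi_\xi(u')$ have the same sequence of symbols in $\kappa$, and the corresponding factors between these symbols are freely equal.
\end{itemize}
\end{lemma}
\begin{proof}
$i)$ Between consecutive $(f+1)$-connectors, $u$ follows a geodesic in a copy of $G_f$. The connectors of a turn are attached to the same vertex of this copy, so the geodesic is empty. If they follow different edges, both have type $\con_{36\ell+1}$ or both have type $\con_1$. If they follow the same edge, they match but have different cargoes, which is possible only in the exceptional steps listed above. Hence a turn $y_1y_2^{-1}$, with $y_1,y_2\in Q_k$, lies after the cores, and a turn $y_1^{-1}y_2$ lies before them. The two kinds alternate.

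$ii)$ By $i)$, the symbols in $\kappa$ form complete crossings. During a crossing each track has constant cargo, so the crossing belongs to a unique $\phi_\xi(q)^{\pm1}$. Let $u'$ be the sequence of these $q^{\pm1}$. Moving away from a crossing in either direction, the matching conditions force $u$ to agree with this round until a turn or the end of the round. This proves the claim for successive crossings of equal sign.

Between successive crossings of opposite sign there is exactly one turn. Its two states are distinct, so the two rounds are distinct. If the turn follows two different edges, it lies at the end of both rounds. Otherwise the rounds follow the same path, and since both tracks match, their parts beyond the turn coincide and cancel.
\end{proof}

We call $u'$ the word \emph{simulated} by $u$ in $\kappa$.

\subsection{Programs}

Given $\eta:S\to\F^n$ and $\theta\in\Theta_k$, the \emph{view} of $y=(e,s,x,d,p)\in Q_k$ is
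\[
\bigl(\eta(s),\,x,\,\eta(d),\,p,\,[e=e_*],\,\theta(e^-),\,\theta(e^+)\bigr),
\]
where brackets denote truth values. Views lie in a finite set $V_n$ that depends neither on $k$ nor on $\ell$. A function of the pairs $(y,\theta)$, defined at all levels $k$, has \emph{complexity} $n$ if, for some $\eta$, it is obtained by applying a map on $V_n$ to the view. For a matrix-valued function $M$ we write $M_\theta(y)$ or $M(y)$, and we extend it to words by $M(y^{-1})=M(y)^{-1}$ and $M(uw)=M(w)M(u)$. The coordinate forms on $\F^N$ are denoted by $v_1,\dots,v_N$.

The \emph{data} of a segment of the round $\phi_\xi(e,s,x,d,p)$ are
\[
\bigl(\xi,\ \eta(s),\ p_1,\ \eta(d),\ p_2,\ [e=e_*],\ \bc_f^\theta(e^-)+\bc_f^\theta(e_*^+),\ \bc_f^\theta(e^+)+\bc_f^\theta(e^-)\bigr),
\]
where $p_i$ is the second entry of the cargo on track $i$ in that segment. They too range over a finite set independent of $k$ and $\ell$. In a core, the data and $\zeta$ determine the view of the simulated state for the digit $(\theta,\zeta)$. In the other segments they determine it except for the entries replaced by $*$.

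For $P\subseteq H$, a map $g$ from data to $\GL_N(\F)$ is \emph{$P$-admissible} if $v_ig=v_i$ whenever $p_i\in P$, for $i=1,2$.

\begin{lemma}\label{lem:prog}
Given $n'$ and $N\ge5$, there are $n\ge n'$, $\ell_0$ and maps $\ex_P:V_n\to\GL_N(\F)$, $P\subseteq H$, with the following property. Let $\ell\ge\ell_0$ and let $g_1,\dots,g_9$ be $P$-admissible. Then every $\eta':S\to\F^{n'}$ can be completed by further coordinates to a map $\eta:S\to\F^n$ such that, for all levels and digits,
\begin{itemize}
\item[i)] for $i=1,2$, we have $v_i\,\ex_P(y)=v_i$ unless $y$ is on track $i$ and its entry $p$ is not in $P$;
\item[ii)] in every round, the product of $\ex_P$ over segment $\kappa$ is the value of $g_\kappa$ on the data of that segment, and $\ex_P=I$ outside the segments.
\end{itemize}
\end{lemma}
\begin{proof}
Encode the data by $2n+O(1)$ bits, treating each entry and each value $\xi_j$ separately. Suppose that $\eta(s)$ records $s_1,\dots,s_f$. In step $t$, the symbols of type $\inn_{4t-2}$ follow a path from $e_*^+$ to $e^-$. So each bit of the seventh entry is the sum, over these symbols, of a function of their views. Every other bit is a function of the view of one of the three connectors of the step.

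Write $E_{ab}(\gamma)$ for the operation that adds $\gamma v_b$ to $v_a$, where $a\ne b$. It follows that a step can execute any one of the \emph{instructions}
\[
E_{ab}(\gamma)\quad(a\ge3,\ \gamma\text{ a bit of the data, $0$ or $1$}),\qquad E_{ib}([p_i\notin P])\quad(i=1,2,\ b\ge3),
\]
the latter being executed by the symbol on track $i$. Let $\eta(s)$ record $\eta'(s)$, the types $s_1,\dots,s_f$, the place of $s_{f+1}$ in its step, if any, and the instruction of that step. This takes $n'+O(1)+O(\log(Nn))$ bits, which is at most $n$ for large $n$. The matrix contributed by a symbol is then a fixed function $\ex_P$ of its view, and $i)$ holds for every choice of instructions.

It remains to write each admissible $g$ as a product of instructions. For distinct $a,b,c$ we have $[E_{ac}(\gamma),E_{cb}(\gamma')]=E_{ab}(\gamma\gamma')$. Since $N\ge5$, the functions $\gamma$ for which all $E_{ab}(\gamma)$ with $a\ge3$ are such products form a ring. It contains $1$ and all bits, hence all functions of the data. One more commutator gives $E_{ib}([p_i\notin P]\gamma)$ for all $\gamma$ and all $b\ne i$. Over $\F$, the invertible matrices preserving a given set of coordinate forms are generated by the elementary ones that do so. We can therefore realize $g$ at one value of the data at a time. There are finitely many pairs $(P,g)$, so some $\ell_0$ bounds all the lengths needed. Shorter products are padded with trivial instructions.
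\end{proof}

The maps $\ex_P$ are fixed before the $g_\kappa$. We may therefore use $\ex_P$ in the definition of the $g_\kappa$, and this is how a function is made to simulate itself.

\subsection{Witnesses}

We need matrix functions of constant complexity that detect a given pure word. We start with the words that simulate nothing.

\begin{lemma}\label{lem:bridge}
There are constants $n_0$ and $N_0\ge5$ with the following property. Let $u$ be a non-empty reduced pure word that misses some core. Suppose that its first symbol is $h$-marked and its last symbol is $j$-marked. Then there are a function $\rho$ of complexity $n_0$ with values in $\mathrm{Sym}(N_0)$, a digit $\theta$ and points $\alpha\ne\beta$ such that $\rho_\theta(u)$ takes $\alpha$ to $\beta$, only $h$-marked states move $\alpha$, and only $j$-marked states move $\beta$.
\end{lemma}
\begin{proof}
Call such an action an \emph{$(h,j)$-bridge} for $u$. If $u$ is a single symbol, let the states with the same $s$ exchange two points. Otherwise $u$ follows a path in $G_{f+1}$. We argue by induction on $i$, assuming that $s_{i+1},\dots,s_{f+1}$ are constant along $u$ and of the form $\inn_r$, so that the path lies in a copy of $G_i$. Only states with these same types will act non-trivially. For $i\le f$ the path is a geodesic and $h,j\le i$. Each stage of the construction asks that $\theta$ separate at most one pair of vertices of $B_k$, and we choose $\theta$ at the end.

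Let $i=0$. The ends of $u$ are distinct, and we ask that $\theta$ separate them. Take an $\F$-linear form that is $1$ on the difference of their digits. A state acts as $(\alpha\,\beta)$ if this form is $1$ on $\theta(e^+)+\theta(e^-)$, and trivially otherwise.

Let $1\le i\le f$. For $r=3,7,11$, the intervals of types $s_i$ from $\con_{r-1}$ to $\con_{r+1}$ are disjoint. Choose one that contains neither end symbol of $u$, and suppose first that $u$ meets it. Then $u$ crosses it completely each time. The pieces $(g,r)$ that are crossed belong to the edges $g$ of a non-empty geodesic in $G_{i-1}$. By Lemma \ref{lem:coord}, if $\theta$ separates a suitable pair, some $\F$-linear form in $\bc_{i-1}^\theta$ distinguishes the ends of this geodesic.

Take points $\alpha,\alpha',\beta,\beta'$, all distinct except that $\alpha'=\alpha$ if $h=i$ and $\beta'=\beta$ if $j=i$. The regular states with $s_i=\con_{r\pm1}$ have all marks below $i$. Let them act as $(\alpha\,\alpha')(\beta\,\beta')$. Let a regular state with $s_i=\con_r$ act as $(\alpha'\,\beta')$ if the chosen form is $1$ on the increment of $\bc^\theta_{i-1}$ given by its label. All other states act trivially. An odd number of crossings act as $(\alpha\,\beta)$ and the others act trivially, so this is a bridge.

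In the remaining cases, $u$ misses the chosen interval, or $i=f+1$ and $u$ misses a core. If $u$ has no $i$-connector, apply the induction hypothesis. Otherwise the sequence of its $i$-connectors changes sign at most once, and does so at two distinct states. For $i=f+1$ this follows from Lemma \ref{lem:pure}. For $i\le f$ it holds because a geodesic can change sign only at a token of residue $0$. On either side of the change, the connectors have pairwise distinct types.

Keep the $i$-connectors whose tuple $s$ equals that of the first one, the last one, or one of the two at the change of sign. Call them $y_1,\dots,y_m$, so that $m\le8$. Sort the states into classes according to $s$. If the two states at the change have the same $s$, they differ in $e$, $d$ or $p$. We then split their class by a function of the view that distinguishes them, which asks $\theta$ to separate at most one pair. Now consecutive $y_t$ lie in different classes. Let each class act on $\{0,\dots,m\}$ by the product of the disjoint transpositions $(t-1\ \,t)$ with $y_t$ in that class.

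If $h=0$ or $u$ begins with $y_1$, put $\alpha=0$. Otherwise take by induction an $(h,0)$-bridge for the prefix preceding $y_1$, identify its final point with $0$, and let $\alpha$ be its initial point. Symmetrically, put $\beta=m$ or attach at $m$ a $(0,j)$-bridge for the suffix following $y_m$. The attached sets are disjoint and avoid $1,\dots,m-1$, and the attached actions involve no $i$-connectors. So we obtain a well-defined $(h,j)$-bridge for $u$.

The recursion branches at most once, so it has at most $2(f+2)$ stages. By (S), one digit meets all the requests. Each stage uses a constant number of points and a constant number of bits of information on $s$ and $d$.
\end{proof}

For each pair of marks $h,j$, choose $f-2$ indices in $\{1,\dots,f\}\setminus\{h,j\}$. Let $\zeta_{h,j}(\xi)\in Z$ be a bijective function of the values of the full head $\xi$ at these indices.

Let $\rho$ be any function of complexity $n_0$ with values in $\GL_{N_0}(\F)$. We define its \emph{witness} by
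\[
W(y)=\begin{cases}
\rho(y)&\text{if }x_0=\top,\\
\ex_\emptyset(y)&\text{if $x_0=(\kappa,h,j)$ and $y$ lies in segment $\kappa$},\\
I&\text{otherwise.}
\end{cases}
\]
Here we apply Lemma \ref{lem:prog} to a map $\eta'$ that records the bits used by $\rho$ and the number of the segment. The formula defines a map on $V_n$ before any instruction is chosen. We can therefore choose $g_4,g_5,g_6$ so that, whenever $\xi_0=(\kappa,h,j)$,
\begin{equation}\label{eq:W}
W_\theta(\phi_\xi(q))=\begin{cases}
W_{(\theta,\zeta_{h,j}(\xi))}(q)&\text{if $\xi_i=2$ for all $i\in\{h,j\}\setminus\{0\}$},\\
I&\text{otherwise.}
\end{cases}
\end{equation}
Witnesses have constant complexity. Let $W^j(y)$ be the value of $W$ on the state obtained from $y$ by replacing $x_j$ with $0$ if $y$ is $j$-marked and $x_j\notin\{0,1\}$. In all other cases put $W^j(y)=W(y)$. Note that $W^0=I$.

\subsection{The transducers}\label{sec:def}

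A \emph{switch at $0$} is the permutation of $H$ that exchanges two given values of $x_0$. A \emph{switch at $j\ge1$} exchanges two given values of $x_j$ in those heads that have an entry $x_j$ and a given value of $x_0$. Switches fix $*$.

A \emph{reader} consists of a switch $\sigma$, whose set of moved heads we call $P$, and functions $M(y)\in\GL_N(\F)$ and $\varphi^\pm(y)\in(\F^N)^*$ of a state and a digit, such that
\begin{itemize}
\item[(R1)] $\varphi^\pm(y)$ do not depend on the head $x$ and are not in the span of $v_1,v_2$;
\item[(R2)] $\varphi^+(y)M(y)=\varphi^-(y)$ if $x\in P$;
\item[(R3)] for $i=1,2$, we have $v_iM(y)=v_i$ unless $y$ is on track $i$ and $p\notin P$.
\end{itemize}
Put $\tau(y)=2$ on track 2 and $\tau(y)=1$ elsewhere. For each digit, the reader defines dual edges on the vertex set $\F^N$:
\[
\bv\xrightarrow{\,y|y'\,}M(y)\bv,\qquad y'=\bigl(e,\ s,\ \sigma^{\varphi^-(y)\bv}(x),\ d,\ \sigma^{v_{\tau(y)}(\bv)}(p)\bigr).
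\]
Either end of the edge, together with either $y$ or $y'$, determines the edge. Indeed, from $y'$ and either end we first recover $p$, by (R3), and then $x$, by (R1) and (R2). So these edges form the dual of a bireversible transducer.

The \emph{colour} of a symbol read from $\bv$ is $\varphi^-(y)\bv$ for the symbol $y$, and $\varphi^+(y)\bv$ for $y^{-1}$. The head changes exactly when it lies in $P$ and the colour is $1$.

We take $N=2+N_0^2$ and use three kinds of readers.

\medskip\noindent\emph{Link tests.} For $1\le j\le f+1$, a \emph{probe} at $j$ is an $\F$-linear form in $z_j^\theta$. For the other marks, a probe is the indicator that a given entry of $z_j$ exists and has a given value, where vertices and edges of $B_k$ are replaced by the digits $\theta(v)$ and $(\theta(e^-),\theta(e^+))$. Distinct values of $z_j$ are distinguished by some probe and some digit.

Take a probe $\Phi$ and a switch, both at $j$. Let $M(y)=E_{34}(\gamma)$, where $\gamma$ is the change of $\Phi$ along $y$. For a track mark $j$, this change is $0$ on unmarked states. Put $\varphi^\pm(y)=v_3+\Phi(z_j^\pm)v_4$ if $y$ is $j$-marked, and $\varphi^\pm(y)=v_3$ otherwise. Consecutive $j$-marked symbols that match have the same colour. If they do not match, some probe, digit and initial vector give them the colours $0$ and $1$.

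Starting with $v_3=1$ and all other coordinates $0$, a link test applies $\sigma$ to all heads of a word and changes nothing else. We call a composition of such maps a \emph{renaming}.

\medskip\noindent\emph{Trace tests.} Take a witness $W$ and a switch at $j$ that exchanges the values $0$ and $1$. Regard the coordinates other than $v_1,v_2$ as an $N_0\times N_0$ matrix $X$. Let $M(y)$ act by $X\mapsto W(y)XW^j(y)^{-1}$, and put $\varphi^\pm=\tr X$. The trace can change only at a $j$-marked symbol with $x_j\notin\{0,1\}$, so (R2) holds.

\medskip
All tests preserve $v_1$ and $v_2$. They have constant complexity, since regularity, the probes and the witnesses use only a constant number of bits about $s$ and $d$. We assume that these bits include $J(s)$.

\medskip\noindent\emph{Carriers.} For each test $\mathcal T$, choose distinct $b_1,b_2\in\Sigma$ that are not the value $x_0$ of any head in $P$. The \emph{carrier} $\mathcal U$ of $\mathcal T$ has the same switch, has $\varphi^\pm=v_3$, and has $M(y)=\ex_P(y)$ if $x_0\in\{b_1,b_2\}$ and $M(y)=I$ otherwise. Here Lemma \ref{lem:prog} is applied to the map $\eta'$ used by $\mathcal T$. This is a reader for every choice of instructions.

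\begin{lemma}\label{lem:sim}
If $\ell$ exceeds a suitable constant, the instructions can be chosen so that the following holds. Let $\xi_0=b_1$ (respectively $b_2$), and let $\bv\xrightarrow{q|q'}\bv'$ be an edge of $\mathcal T$ (respectively $\mathcal U$) at level $k+1$, for the digit $(\theta,\zeta_{0,0}(\xi))$. Then $\mathcal U$, with the digit $\theta$, reads $\phi_\xi(q)$ from $\bv$ to $\bv'$ and outputs $\phi_\xi(q')$.
\end{lemma}
\begin{proof}
Let $M,\varphi^\pm$ be the values at $q=(e,s,x,d,p)$ of the reader to be simulated. Let $\pi$ exchange the first two coordinates if $\tau(q)=1$, and let $\pi=I$ otherwise. By (R1) we can choose invertible matrices $\mu^\pm$, depending only on $\pi$ and $\varphi^\pm$, with
\[
v_1\mu^\pm\pi=\varphi^\pm,\qquad v_2\mu^\pm=v_2 .
\]
Put
\[
g_1=\pi,\quad g_2=\mu^-,\quad g_5=\mu^+\pi M\pi^{-1}(\mu^-)^{-1},\quad g_8=(\mu^+)^{-1},\quad g_9=\pi^{-1},
\]
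and $g_\kappa=I$ for the other segments. The matrix $\pi$ depends on neither $x$ nor $p$, and $\mu^\pm$ do not depend on $x$. So each $g_\kappa$ is a function of the data of segment $\kappa$. These functions are defined through maps on views and do not refer to the choice of instructions. On data for which a formula is undefined or violates admissibility, we replace it by $I$. By (R1)--(R3) this never happens for the rounds in the statement. Now apply Lemma \ref{lem:prog}.

The product $g_9\cdots g_1$ is $M$, so the round ends at $\bv'$. Its heads are not in $P$ and are unchanged. If $x\in P$, then $v_1$ equals $\varphi^-\bv$ after segment 2, and by (R3) it stays constant in the window of track 1. Thus every copy of $x$ is changed as the head of $q$ is. If $p\in P$, then likewise $v_2$ equals $v_{\tau(q)}(\bv)$ throughout the window of track 2.
\end{proof}

We now fix $\ell$ large enough for both applications of Lemma \ref{lem:prog}. There are then finitely many tests. Let $\A_k$ be the bireversible transducer with state set $Q_k$ whose dual is the disjoint union, over all digits in $\Theta_k$, of all tests and their carriers. Let $D_k$ be the corresponding group from Subsection \ref{sec:tree}.

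\begin{lemma}\label{lem:link}
All words in an orbit of $\A_k$ have the same matching pairs and the same blocks.
\end{lemma}
\begin{proof}
A reader changes only $x$ and $p$ and keeps their shapes, so it preserves regularity. Matching compares entries $p$ only for consecutive symbols on a track and for adjacent irregular symbols with the same $s$. If these entries are equal and lie in $P$, then by (R3) they are changed in the same way. So the matching conditions persist.

Consider symbols linked at $j$, with heads in $P$, under a reader whose switch is at $j$. They have the same colour. For link tests this was noted above. For trace tests, neither they nor the symbols between them change the trace. For carriers, $M=I$ on their whole run. So links persist. Finally, each $\delta_a$ has finite order on the words of a given length, so no new links or matches can appear.
\end{proof}

\subsection{Freeness and the size of the orbits}

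A word is \emph{$0$-normal} if its last run has a value outside $\{0,1\}$ and all other runs have values in $\{0,1\}$. For $j\ge1$, it is \emph{$j$-normal} if moreover, within the last run, the last $j$-block (if there is one) has value $2$ and the other $j$-blocks have values in $\{0,1\}$.

\begin{lemma}\label{lem:lift}
Let $w$ be reduced and $0$-normal, and let a pure suffix of $w$ simulate $u'$ in a core $\kappa$. For every $u''\in\Orb(u')$ there is a word in $\Orb(w)$ with the same heads as $w$, whose corresponding suffix simulates $u''$.
\end{lemma}
\begin{proof}
It is enough to treat one generator of $D_{k+1}$. It is given by a test $\mathcal T$ or its carrier $\mathcal U$, a digit $(\theta,\zeta)$ and a vector. Rename so that the last run has the appropriate value $b_1$ or $b_2$, no head lies in $P$, and the full head $\xi$ of the suffix has $\zeta_{0,0}(\xi)=\zeta$. Apply $\mathcal U$ with the digit $\theta$. This changes no head. As all the matrices are invertible, we can prescribe the vector at the first crossing of $\kappa$ by the suffix. By Lemmas \ref{lem:pure} and \ref{lem:sim}, a suitable choice applies the given generator to $u'$. Finally, undo the renaming.
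\end{proof}

Suppose that the last symbol $y$ of a reduced word $w$ begins a $j$-block. A value of $x_j$ is \emph{allowed} unless the preceding $j$-marked symbol matches $y$ at $j$ and has this value. Let $\Gamma_j(w)$ be the subgroup of $D_k$ that fixes the prefix before $y$, the cargo of $y$ and, if $j\ge1$, all its values $x_i$ with $i\ne j$.

Under a reader, the new cargo of $y$ does not depend on its head. By (R1), the new $x_i$ depends on no entries of the head other than $x_0$ and $x_i$. Together with Lemma \ref{lem:link}, this shows that $\Gamma_j(w)$ permutes the allowed values. Replacing $w$ by another word of its orbit conjugates this action.

\begin{proposition}\label{prop:free}
Let $k\ge0$, and let $w\in\wt Q_k^*$ be a non-empty reduced word whose last symbol $y$ is $j$-marked.
\begin{itemize}
\item[(A)] If $y$ begins a $j$-block, then $\Gamma_j(w)$ induces all permutations of the allowed values.
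\item[(B)] There are a $j$-normal word $\hat w\in\Orb(w)$, a witness $W$ and a digit such that $W(\hat w)\ne W^j(\hat w)$.
\end{itemize}
\end{proposition}
\begin{proof}
We use induction on $|w|$, for all $k$ at once. For a given length we prove (A) for $j=0$, then (A) for $j\ge1$, and then (B). At most one value is forbidden when a block begins. So, working from left to right, (A) for $j=0$ and all prefixes lets us make a word $0$-normal within its orbit. In the same way, (A) for all $j$ lets us make it $j$-normal for all $j$ simultaneously.

\smallskip\noindent\emph{Proof of (A).} If $w=y$, renamings suffice. They also suffice if $j\ge1$ and $y$ is the only $j$-marked symbol of its run, once $w$ has been made $0$-normal. So we may assume that there is a preceding $j$-marked symbol $y'$, lying in the same run if $j\ge1$.

Suppose that $y'$ is the first symbol of $w$. If it matches $y$, use the renamings at $j$ that fix its value. If not, link tests giving $y'$ and $y$ the colours $0$ and $1$ realize all transpositions.

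Otherwise write $w=y_1w_1$, where $w_1$ contains $y'$. Let $\Gamma$ be the normal subgroup of $\Gamma_j(w_1)$ that fixes all words of length one. For $g\in\Gamma$, the conjugate of $g$ by the left translation $y_1$ fixes $1$. So it lies in $\Gamma_j(w)$, and it acts on the allowed values as $g$ does. By induction $\Gamma_j(w_1)$ induces the full symmetric group. It therefore suffices to show that $\Gamma$ induces one transposition.

For this we may move $w_1$ in its orbit. Let $w_2$ be its prefix ending with $y'$. By (B) we may assume that $w_2$ is $j$-normal and that $Y=W^j(w_2)^{-1}W(w_2)\ne I$ for some witness and digit. The linear forms $\tr X$ and $\tr(YX)$ are distinct and non-zero, so for some $X$ they take the values $0$ and $1$. Run the trace test of $W$ at $j$ from this $X$, with $v_1=v_2=0$. If $j\ge1$, let its switch refer to the value of the last run.

This test fixes all cargoes and all words of length one. The trace is $0$ up to the last $j$-block of $w_2$, and the heads of that block are not in $P$. No symbol between $y'$ and $y$ is $j$-marked, so $y$ has colour $1$. Hence the test belongs to $\Gamma$ and transposes the allowed values $0$ and $1$.

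\smallskip\noindent\emph{Proof of (B).} Make $w$ normal for all marks. Write $w=au$, where $u$ starts at the last symbol that begins some block, say an $h$-block. Then $u$ is pure, and every block meeting $u$ has begun by its first symbol.

Suppose that $u$ misses some core. Take an $(h,j)$-bridge from Lemma \ref{lem:bridge}. For $i\in\{h,j\}\setminus\{0\}$, modify it so that the $i$-marked states with $x_i\ne2$ act trivially. Let $W$ be the witness of the resulting permutation matrices, and rename the value of the last run to $\top$. By normality $W(a)$ fixes $\alpha$, so $W(w)$ takes $\alpha$ to $\beta$. On the other hand, $W^j(w)$ fixes $\beta$. Thus $W(w)\ne W^j(w)$.

Suppose now that $u$ meets all three cores. One of them, $\kappa$, contains neither end symbol of $u$. By Lemma \ref{lem:pure}, $u$ simulates in $\kappa$ a shorter non-empty reduced word $u'$. Apply (B) at level $k+1$ with the mark $0$, and then Lemma \ref{lem:lift}. We may thus assume that $W_{(\theta,\zeta)}(u')\ne I$ for some witness and digit. Rename so that the full head $\xi$ of $u$ has $\xi_0=(\kappa,h,j)$ and $\zeta_{h,j}(\xi)=\zeta$. This can be done keeping $w$ both $h$-normal and $j$-normal. Only the symbols of $u$ in $\kappa$ contribute to $W$, so for the digit $\theta$ equation \eqref{eq:W} gives
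\[
W(u)\ne I,\qquad W^j(u)=I .
\]

If $W(a)=W^j(a)$, we are done. Otherwise normality implies $h\notin\{0,j\}$. Apply (A) to the prefix ending with the first symbol of $u$. It lets us give the last $h$-block a value other than $2$, while keeping $a$ and the values of all other blocks. The new word is $j$-normal. Its cargo in $u$ may have changed, but \eqref{eq:W} now gives $W(u)=W^j(u)=I$ whatever the simulated word is. Again $W(w)\ne W^j(w)$.
\end{proof}

\begin{theorem}\label{thm:sharp}
For every $\varepsilon>0$ there is a free bireversible transducer with
\[
\chi(n)=O\bigl((\log n)^{\log_2 3+\varepsilon}\bigr).
\]
Hence the exponent in Theorem \ref{thm:gap} is optimal.
\end{theorem}
\begin{proof}
We show that $\A_0$ has these properties when $f$ is large. Let $w$ be a non-empty reduced word. By Proposition \ref{prop:free} with $j=0$, some $\hat w\in\Orb(w)$ has $W(\hat w)\ne I$. Then $\hat w$ moves a letter belonging to the trace test of $W$ at $0$. So neither $\hat w$ nor $w$ is a relation, and $\A_0$ is free.

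Let $C=|\Sigma|\,3^{f+3}$ be the number of full heads, and fix $K\ge1$. Choose $q\in Q_K$ with $p=*$ and with underlying edge as far as possible from $e_*$. Let $\mathcal H_K$ be the set of states that differ from $q$ at most in the head, and put
\[
\mathcal H_k=\bigcup_\xi\phi_\xi(\mathcal H_{k+1})\qquad(0\le k<K).
\]
All these words are pure, and $|\mathcal H_0|\le C^{K+1}$.

We claim that $\mathcal H_k$ is invariant under all readers, under applying a switch to all heads $x$, and under applying a switch to all entries $p$. This is clear for $k=K$. Assume it for $k+1$, and consider $\phi_\xi(w)$ with $w\in\mathcal H_{k+1}$. Switching all heads changes only $\xi$. Switching all entries $p$ on track 1, or on track 2, amounts to switching all heads, or all entries $p$, of $w$. A test keeps $v_1,v_2$ constant and preserves blocks, so its effect is a combination of these operations. The same holds for a carrier when $\xi_0\notin\{b_1,b_2\}$. In the remaining case, Lemma \ref{lem:sim} shows that the output is $\phi_\xi(w')$, where $w'$ is the image of $w$ under a reader. This proves the claim.

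The edge of $q$ is at distance at least $(\diam B_K-3)/2$ from $e_*$. By \eqref{eq:gamma} and \eqref{eq:diam}, the words of $\mathcal H_{K-1}$ have reduced length at least $2^{2^{fK}}$. Each core of a round determines its state, so the middle core of every round survives when the image of a reduced word under $\phi_\xi$ is reduced. Thus $\phi_\xi$ does not decrease reduced length, and reducing a word of $\mathcal H_0$ gives
\[
\chi\bigl(2^{2^{fK}}\bigr)\le C^{K+1}.
\]
For $n>2$, choose $K$ with $2^{f(K-1)}<\log_2n\le2^{fK}$. Then
\[
\chi(n)\le C^2(\log_2n)^{(\log_2C)/f}.
\]
Since $C=3^{f+4}\bigl(1+(f+4)^2\bigr)$, the exponent tends to $\log_2 3$ as $f\to\infty$.
\end{proof}

\section{Open Problems}

Our examples depend on $\varepsilon$ and are very large. This leaves two questions.

\begin{prob}
Is there a free transducer with $\chi(n)=O((\log n)^{\log_2 3})$, or at least one with $\chi(n)=(\log n)^{\log_2 3+o(1)}$?
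\end{prob}

\begin{prob}
Is $\log_2 3$ still the optimal exponent for free transducers over a binary alphabet?
\end{prob}

\end{document}
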